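\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\tf}{\tilde f}
\newcommand{\M}[1]{\Gamma_{#1}\backslash G_{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fol}{\mathcal F}
\newcommand{\cl}{\overline}
\newcommand{\GT}{G_2^{\mathsf T}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcounter{step}
\newenvironment{step}{\refstepcounter{step}\par\medskip\noindent
 \itshape Step \thestep.\ \ignorespaces}{\unskip\upshape}

\begin{document}

\title[Foliation-preserving maps: a short proof]{A short proof of the
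Bernstein--Witte theorem on foliation-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider two compact solvmanifolds $\M1$ and $\M2$, each foliated by the orbits of
a connected subgroup. Suppose that $\Gamma_1$ is Zariski dense and that the first
foliation has a dense leaf. A theorem of H.~Bernstein and D.~Witte factors any
continuous map that covers leaves by leaves into a homeomorphism preserving each
leaf, a homomorphism twisted by two homomorphisms into tori, and a translation. We
give a shorter proof, which uses only textbook facts and needs no hypothesis
on~$\Gamma_2$.

We also show that a supplementary clause of their theorem, which prescribes the
target of the homomorphism, is false in general, and we prove it whenever the
necessary extension of the map on fundamental groups exists.
\end{abstract}

\maketitle

\section{Introduction}

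For $i=1,2$, fix a simply connected, solvable Lie group $G_i$, a lattice
$\Gamma_i\subset G_i$, and a connected Lie subgroup $X_i\subset G_i$. Write
$\fol_i$ for the foliation of $\M i$ whose leaves are the $X_i$-orbits. We call a
continuous map $f\colon\M1\to\M2$ \emph{foliation-preserving} if it sends every
leaf of $\fol_1$ onto a leaf of $\fol_2$ by a covering map (for the leaf
topologies). H.~Bernstein and D.~Witte \cite[Thm.~1.4]{BW} showed that, under two
density assumptions and a condition on~$\Gamma_2$, all such maps are built from the
three kinds listed below. Our purpose is to give a simpler proof.

\begin{eg}\label{types}
\mbox{}
\begin{enumerate}
\item[A.] A homeomorphism $a$ of $\M1$ that carries every leaf of $\fol_1$ onto
itself.

\item[B.] A translation $b(\Gamma_2g)=\Gamma_2gr^{-1}$, where $r\in G_2$. It
carries the orbits of $r^{-1}X_2r$ to the leaves of~$\fol_2$.

\item[C.] A \emph{doubly crossed map} $c(\Gamma_1g)=\Gamma_2\phi(g)$, obtained as
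follows. Let $H$ be a solvable Lie group having $G_2$ as a closed subgroup, and let
$T_1,T_2\subset H$ be compact tori. Given homomorphisms $k\colon G_1\to H$ and
$\delta_i\colon G_1\to T_i$, put
\[
 \theta(g)=k(g)\,\delta_1(g),\qquad \phi(g)=k(g)\,\delta_1(g)\,\delta_2(g).
\]
We require that
\begin{enumerate}
\item[(C1)] $k(\Gamma_1)\subset\Gamma_2$, and $k|_{X_1}$ is a closed embedding;
\item[(C2)] $\phi(G_1)\subset G_2$, and $\delta_1(\gamma)\delta_2(\gamma)=e$ for
$\gamma\in\Gamma_1$;
\item[(C3)] $[k(L),T_1]\subset k(L\cap\ker\delta_1\cap\ker\delta_2)$ for $L=G_1$
and $L=X_1$, and $\theta(X_1)$ is a subgroup normalized by~$T_2$;
\item[(C4)] $\phi(X_1)$ is a subgroup, and $\phi$ maps each coset $gX_1$
homeomorphically onto $\phi(g)\phi(X_1)$.
\end{enumerate}
This is type C$''$ of \cite[Ex.~1.1]{BW}, including the hypotheses of
\cite[Lem.~2.3]{BW}. That lemma derives (C4) from the other conditions; we shall
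verify all four directly.
\end{enumerate}
\end{eg}

Homomorphisms of Lie groups are always continuous, and tori are always compact.
Complex matrices are regarded as real matrices of twice the size, and all Zariski
closures are real. Two definitions are needed for the statement.

\begin{defn}[{\cite[Defns.~3.2 and~3.6]{W95}}]
A subgroup of $\GL_n(\R)$ is \emph{almost Zariski closed} if it is open, in the
usual topology, in a Zariski closed subgroup. We write $\cl A$ for the smallest
such group containing~$A$.
\end{defn}

\begin{defn}\label{env-defn}
A simply connected, solvable Lie group $S$ is \emph{split} if all eigenvalues of
all elements of $\Ad S$ are positive. An \emph{envelope} of a simply connected,
solvable Lie group $G$ is a Lie group $H=S\rtimes T$ having $G$ as a closed
subgroup, where $S$ is split, $T$ is a torus acting faithfully on $S$, and
$T\cap G[H,H]=e$.

An \emph{elliptic part} of a connected Lie subgroup $X\subset H$ is a torus
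$T_X\subset H$ such that $\Ad_HT_X$ is a maximal compact subgroup of
$\cl{\Ad_HX}$.
\end{defn}

One envelope is the group $G^{\mathsf T}=G\rtimes T_G$ of \cite[Defn.~1.5]{BW},
where $T_G$ is a maximal compact subgroup of $\cl{\Ad G}$ (see
Lemma~\ref{envelopes}).

\begin{mainthm}\label{main}
Assume that $\cl{\Ad_{G_1}\Gamma_1}=\cl{\Ad G_1}$ and that $\fol_1$ has a dense
leaf. Let $f\colon\M1\to\M2$ be foliation-preserving. Choose $r\in G_2$ with
$f(\Gamma_1)=\Gamma_2r^{-1}$, let $b$ be the corresponding map of type\/
\textup{B}, and let $\alpha\colon\Gamma_1\to\Gamma_2$ be the homomorphism of
fundamental groups induced by $b^{-1}\circ f$.
\begin{enumerate}
\item There is an envelope $H$ of $G_2$, depending only on $G_2$, such that
$\alpha$ extends to a homomorphism $k\colon G_1\to H$.
\item For any envelope $H$ of $G_2$ and any extension $k\colon G_1\to H$ of
$\alpha$, we have
\[
 f=b\circ c\circ a,
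\]
where $a$ is of type\/ \textup{A}, and $c$ is a map of type\/ \textup{C} built from
this $H$ and this~$k$. The torus $T_1$ may be any elliptic part of $k(X_1)$, and
$T_2$ is a suitable elliptic part of $r^{-1}X_2r$.
\end{enumerate}
\end{mainthm}

\begin{rem}\label{compare}
This gives the factorization of \cite[Thm.~1.4]{BW}, with its description of $T_1$
and $T_2$. It does not need the assumption made there that
$\cl{\Ad_{G_2}\Gamma'}$ is connected for all subgroups $\Gamma'\subset\Gamma_2$.

The statement in \cite{BW} has one more clause, namely that $H=\GT$ is always
possible. \emph{We do not prove this clause unconditionally, because it is false}
(see Section~\ref{counter}). It rests on the assertion \cite[Thm.~2.15]{BW},
attributed there to \cite[Cor.~6.5]{W95}, that $\alpha$ extends to a homomorphism
$G_1\to\GT$. Whenever $\alpha$ does extend in this way, part~(2) proves the clause.
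This includes all homeomorphisms $f$, since every isomorphism $\Gamma_1\to\Gamma_2$
has such an extension under our density assumption \cite[Cor.~2.5]{W02}.
Conversely, a factorization with $H=\GT$ supplies such an extension for
$f\circ a^{-1}$. So, up to a map of type~A, part~(2) covers every case in which the
clause is true.
\end{rem}

The subject goes back to D.~Benardete \cite{Ben}, who treated topological
equivalence of flows, and to Witte \cite{W90}, who treated foliations by unimodular
subgroups. Like \cite{BW}, we begin with their method: extend $\alpha$, observe
that the lift of $f$ stays a bounded distance from $k$, and conclude that $k(X_1)$
and $X_2$ differ only by tori.

The twelve-step proof in \cite{BW} then works in the set $T_1T_2$, which need not
be a group. It constructs the map $a$ and, separately, its inverse, and only
afterwards extracts $\delta_1$ and $\delta_2$. We reverse the order and never
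use $T_1T_2$. In the homogeneous space $H/X_2T_2$, the discrepancy between $f$ and
$k$ lies in a single $T_1$-orbit, and this yields $\delta_1$. The requirement
$\phi(G_1)\subset G_2$ then determines $\delta_2$ and forces it to be a
homomorphism. Finally, $a$ is $\phi^{-1}$ composed with the lift of $f$, one coset
at a time.

The proof in \cite{BW} also imports a divergence theorem from \cite{W90}, and
superrigidity and the theory of nilshadow maps from \cite{W95}. Here nothing beyond
the textbook facts of \S\ref{facts} is assumed. Divergence is reduced to affine
maps of the line (Proposition~\ref{diverge}), and the extension of $\alpha$ is
constructed directly (Proposition~\ref{extend}).

\section{Preliminaries}

\subsection{Standard facts}\label{facts}

\begin{lem}[{\cite[Thm.~XII.2.2]{Hoch}, \cite[Thm.~3.1]{Rag},
\cite[Thm.~3.18.16]{Var}; see also \cite[\S4.1]{W02}}]\label{sc}
Let $G$ be a simply connected, solvable Lie group. Its connected Lie subgroups are
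closed and simply connected, its compact subgroups are trivial, and its lattices
are cocompact. It is isomorphic to a closed group of upper triangular complex
matrices.
\end{lem}

In particular, the quotient of $G$ by a connected Lie subgroup containing $[G,G]$
is a vector group.

\begin{lem}\label{cpct}
Let $H$ be a connected Lie group.
\begin{enumerate}
\item Any compact subgroup of $H$ can be conjugated into any given maximal compact
subgroup \cite[Thm.~XV.3.1]{Hoch}.
\item If a closed subgroup $Q$ meets a compact subgroup $C$ trivially, then
$Q\to H/C$, being proper and injective, is a homeomorphism onto $QC/C$.
\end{enumerate}
\end{lem}

\begin{lem}[{see \cite{Bor} and \cite[Preliminaries and Ch.~II]{Rag}}]\label{alg}
\mbox{}
\begin{enumerate}
\item Compact linear groups are Zariski closed. The class of almost Zariski closed
groups is stable under images by algebraic homomorphisms, and under products in
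which one factor normalizes the other.
\item A connected, solvable, almost Zariski closed group $A$ equals $R\rtimes C$.
Here $R$ is the almost Zariski closed subgroup formed by the elements having only
positive eigenvalues, and $C$ is any maximal compact subgroup. The possible groups
$C$ are tori, and are conjugate under $[A,A]$.
\item A Lie group $U$ of unipotent matrices is Zariski closed if and only if it is
connected. In that case it is simply connected, and contains every unipotent matrix
that has a positive power in~$U$.
\item \textup{(Malcev)} A discrete unipotent group is a lattice in its Zariski
closure, and its Hirsch rank is the dimension of that closure.
\end{enumerate}
\end{lem}

We also use the fact that a Zariski closed group containing $[\Lambda,\Lambda]$
contains the commutator subgroup of the Zariski closure of~$\Lambda$.

\subsection{Envelopes and elliptic parts}

The splitting $G^{\mathsf T}=S\rtimes T_G$ below is the shadow construction that
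goes back to L.~Auslander (cf.\ \cite[\S4]{W95}).

\begin{lem}\label{envelopes}
Each of the following is an envelope of the simply connected, solvable Lie
group~$G$:
\begin{enumerate}
\item the group $G^{\mathsf T}$;
\item for a suitable $n$, the group $B$ of invertible upper triangular complex
$n\times n$ matrices whose last diagonal entry is~$1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\cl{\Ad G}=R\rtimes T_G$ as in \ref{alg}(2), and let $S$ be the preimage
of $R$ under $\Ad_G\colon G^{\mathsf T}\to\cl{\Ad G}$. Then
$G^{\mathsf T}=S\rtimes T_G$. Thus $S$ is homeomorphic to $G$. It acts with
positive eigenvalues on the Lie algebra $\mathfrak g$ and trivially on
$G^{\mathsf T}/G$, so it is split. An element of $T_G$ centralizing $S$ centralizes
$ST_G\supset G$, so is trivial. Finally, $G$ contains
$[G^{\mathsf T},G^{\mathsf T}]$.

(2) Let $\rho$ be a closed triangular embedding of $G$, and let $l_1,\dots,l_d$ be
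linear coordinates on $G/[G,G]$. Embed $G$ in $B$ by
$\rho\oplus e^{l_1}\oplus\dots\oplus e^{l_d}\oplus1$. Let $S$ consist of the
elements of $B$ with positive diagonal, and $T$ of the unitary diagonal ones. Then
$B=S\rtimes T$, the group $S$ is split, and $T$ acts faithfully because it contains
no nontrivial scalars. If $t\in T\cap G[B,B]$, then $t$ has the same diagonal as
some $g\in G$. Hence $l_j(g)=0$ for all $j$, so $g\in[G,G]$ is unipotent, and
$t=e$.
\end{proof}

Let $H=S\rtimes T$ be an envelope of $G$. Since $S$ has no nontrivial compact
subgroups, $T$ is maximal compact. So \ref{cpct}(1) shows that
\begin{equation}\label{meets}
\text{every compact subgroup of $H$ meets $S$, $\ker\Ad_H$ and $G[H,H]$ trivially.}
\end{equation}

\begin{lem}[{cf.\ \cite[Prop.~2.4]{BW}}]\label{ell}
Every connected Lie subgroup $X$ of $H$ has an elliptic part. For any elliptic part
$T_X$:
\begin{enumerate}
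\item $[L,T_X]\subset[L,L]$ for every connected Lie subgroup $L\supset X$;
\item $XT_X$ is a closed subgroup of the form $Y\rtimes T_X$, where
$Y=XT_X\cap S$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\cl{\Ad H}=R\rtimes C$ with $\Ad T\subset C$. Since $S$ is split and $H/S$
is abelian, $\Ad S\subset R$. So the almost Zariski closed group $R\,\Ad T$
contains $\Ad H$. It follows that $C=\Ad T$ and $S=\Ad^{-1}(R)$. The group
$\Ad[H,H]$ is connected and unipotent, so it is the commutator subgroup of
$\cl{\Ad H}$. By \ref{alg}(2), each compact subgroup of $\cl{\Ad H}$ therefore lies
in $\Ad(hTh^{-1})$ for some $h\in H$. As $\Ad$ is injective on $hTh^{-1}$, elliptic
parts exist.

(1) Let $\mathfrak l$ be the Lie algebra of $L$. The condition
$(z-1)\mathfrak l\subset[\mathfrak l,\mathfrak l]$ is Zariski closed and holds for
$z\in\Ad X$. Hence it holds for $z\in\Ad T_X$.

(2) By (1), $XT_X$ is a connected Lie subgroup. Applying \ref{alg}(2) to
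$\cl{\Ad X}$ gives $\Ad X\subset R\,\Ad T_X$, that is, $X\subset ST_X$. Hence
$XT_X=Y\rtimes T_X$, so $Y$ is connected. By \ref{sc} it is closed, and then so is
$YT_X$.
\end{proof}

When $H=G^{\mathsf T}$, restriction to $\mathfrak g$ maps $\cl{\Ad_HX}$ onto
$\cl{\Ad_GX}$ and respects the decomposition \ref{alg}(2). So $T_X$ is then also an
elliptic part in the sense of \cite[Defn.~1.5]{BW}.

\subsection{Subgroups at bounded distance}

For connected $Y'$, the next statement is \cite[Prop.~2.6]{BW}, where it is deduced
from \cite[\S4]{W90}.

\begin{prop}\label{diverge}
Let $H=S\rtimes T$ be an envelope, and let $Y$ be a connected Lie subgroup of $S$.
If a subgroup $Y'$ of $S$ lies in $YK$ for some compact $K\subset H$, then
$Y'\subset Y$.
\end{prop}

\begin{proof}
We may replace $K$ by $K\cap S$. Taking inverses, we see that $Y'$ has relatively
compact image in $S/Y$. By Lie's theorem, the split group $S$ has connected normal
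subgroups $e=S_0\subset\dots\subset S_n=S$ with $S_j/S_{j-1}\cong\R$.

Suppose $s\in Y'\smallsetminus Y$. Choose $j$ so that $s$ lies in $Q=S_jY$ but not
in $Q'=S_{j-1}Y$. The group $S_j/S_{j-1}\cong\R$ acts transitively on $Q/Q'$, which
is simply connected and is not a point. This identifies $Q/Q'$ with $\R$, on which
$S_j$ acts by translations and $Y$ by positive scalars. So $s$ acts by
$w\mapsto\lambda w+v$, with $\lambda>0$ and $v\ne0$. Replacing $s$ by $s^{-1}$ if
necessary, we have $\lambda\ge1$, and then $|s^m\cdot0|\ge m|v|$ for $m\ge1$. But
$Q/Q'$ is closed in $S/Q'$, where $Y'$ has relatively compact image. This is a
contradiction.
\end{proof}

\subsection{Extending homomorphisms}

The next proof follows Witte \cite[\S2]{W97}, \cite[\S3]{W02} in passing to the
graph of $\alpha$ and dividing by the hull of its commutator subgroup. In general
that method gives an extension only on a subgroup of finite index. We obtain a true
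extension by enlarging a central subgroup $D$ to a connected group $E$. Part~(1) is
well known (see \cite[Lem.~3.8]{BK}).

\begin{prop}\label{extend}
Let $\Gamma$ be a lattice in a simply connected, solvable Lie group $G$, with
$\cl{\Ad_G\Gamma}=\cl{\Ad G}$, and put $N=[G,G]$.
\begin{enumerate}
\item $[\Gamma,\Gamma]$ has finite index in $\Gamma\cap N$, and $\Gamma N/N$ is a
lattice in $G/N$. Hence every homomorphism from $\Gamma$ to a vector group extends
to~$G$.
\item Embed $G_2$ in $B$ as in\/ \textup{\ref{envelopes}(2)}. Then every
homomorphism $\alpha\colon\Gamma\to G_2$ extends to a homomorphism $G\to B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha$ be as in (2); for (1), the trivial homomorphism will do. Realize $G$
as a closed triangular group, with Zariski closure $G^*$, and let $Z$ be the center
of $G^*$. Let $p\colon G^*\times B\to G^*$ be the projection, and identify each
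factor with a subgroup of the product. Put
$\hat\gamma=(\gamma,\alpha(\gamma))$ and
$\hat\Gamma=\{\hat\gamma\mid\gamma\in\Gamma\}$. Let $A$ and $U$ be the Zariski
closures of $\hat\Gamma Z$ and $[\hat\Gamma,\hat\Gamma]$. Then $U$ is unipotent and
$[A,A]\subset U$.

(1) The algebraic homomorphism $\Ad\colon G^*\to\GL(\mathfrak g)$ has kernel
$Z\subset p(A)$, and $\Ad p(A)\supset\cl{\Ad\Gamma}\supset\Ad G$ by \ref{alg}(1).
Thus $p(A)\supset G$, and so $p(U)\supset N$. Since $N$ is Zariski closed,
$p(U)=N$. Therefore the isomorphic discrete groups $[\hat\Gamma,\hat\Gamma]$ and
$[\Gamma,\Gamma]$ have Zariski closures $U$ and $N$. By \ref{alg}(4),
$[\Gamma,\Gamma]$ is a lattice in $N$. So it has finite index in $\Gamma\cap N$,
and $\Gamma N$ is closed. This proves (1). Moreover $\dim U=\dim N$, so
$p\colon U\to N$ is a covering, and hence an isomorphism.

(2) The group $D=A\cap B$ is central in $A$, because $[A,D]\subset U\cap\ker p=e$.
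The complex linear span of $D$ is thus a commutative matrix algebra; let $E$ be its
intersection with $B$. Then $E$ is a Zariski closed abelian group that contains $D$
and centralizes $A$. It is connected, being the set where the determinant is
nonzero in a complex affine space. The closed group
\[
 L=AE\cap p^{-1}(G)
\]
projects onto $G$ with kernel $E$, so it is connected. Since
$[L,L]\subset U\subset L$, the quotient $L/U$ is a connected abelian Lie group.

If $\gamma\in\Gamma\cap N$, then $\gamma^m\in[\Gamma,\Gamma]$ for some $m\ge1$. As
$G_2/[G_2,G_2]$ is torsion-free, $\alpha(\gamma)\in[G_2,G_2]$. So $\hat\gamma$ is
unipotent and has a power in $U$, whence $\hat\gamma\in U$. Thus
$\gamma N\mapsto\hat\gamma U$ is a well-defined homomorphism $\Gamma N/N\to L/U$.
By choosing logarithms of the images of a basis of this lattice, extend it to a
homomorphism $s\colon G/N\to L/U$.

The composite $G/N\to L/U\to G/N$ is the identity on a lattice, so it is the
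identity. Since $p\colon U\to N$ is bijective, the preimage of $s(G/N)$ in $L$ is a
closed subgroup that $p$ maps bijectively onto $G$. It contains $\hat\Gamma$, so it
is the graph of the desired extension.
\end{proof}

The last lemma and its proof are essentially those of \cite[Lem.~2.14]{BW}, which
follows \cite[p.~502]{Ben}.

\begin{lem}\label{eigen}
Let $G_1,\Gamma_1,X_1$ be as in Theorem~\ref{main}, and let $u$ be a continuous map
from $G_1$ to a torus. If $u(\gamma gx)=u(g)u(x)$ for all $\gamma\in\Gamma_1$,
$g\in G_1$ and $x\in X_1$, then $u$ is a homomorphism.
\end{lem}

\begin{proof}
We have $u(e)=e$. Lift $u$ to a map $\tilde u$ into the vector group covering the
torus, with $\tilde u(e)=0$. Since $G_1$ and $X_1$ are connected,
$\tilde u(\gamma gx)=\tilde u(\gamma)+\tilde u(g)+\tilde u(x)$. By
\ref{extend}(1), $\tilde u|_{\Gamma_1}$ extends to a homomorphism $l$ on $G_1$. The
difference $w=\tilde u-l$ is left $\Gamma_1$-invariant, hence bounded. Its
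restriction to $X_1$ is a bounded homomorphism, hence zero. So $w$ is constant on
each double coset $\Gamma_1gX_1$. One of these is dense, so $w\equiv w(e)=0$.
\end{proof}

\section{Proof of the Main Theorem}

The opening, through Step~\ref{same}, follows \cite[\S6]{W90} and \cite[\S3]{BW}.
The choice of $T_2$, the properness of $k|_{X_1}$ and the use of the dense leaf
also have counterparts in \cite[\S3]{BW}.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from \ref{envelopes}(2) and \ref{extend}(2).

For part (2), let $H=S\rtimes T$ and $k$ be given. Replacing $f$ by
$b^{-1}\circ f$ and $X_2$ by $r^{-1}X_2r$, we may assume $r=e$. Lift $f$ to
$\tf\colon G_1\to G_2$ with $\tf(e)=e$, so that $\tf(\gamma g)=k(\gamma)\tf(g)$ for
$\gamma\in\Gamma_1$. The cosets of $X_i$ are the universal covers of the leaves of
$\fol_i$, so $\tf$ maps each $gX_1$ homeomorphically onto $\tf(g)X_2$. Put
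\[
 \delta(g)=k(g)^{-1}\tf(g).
\]
This map is left $\Gamma_1$-invariant, so its image $K$ is compact. Multiplying
$\tf(gX_1)=\tf(g)X_2$ on the left by $k(g)^{-1}$ gives
\begin{equation}\label{basic}
 \{\,k(x)\,\delta(gx)\mid x\in X_1\,\}=\delta(g)X_2 .
\end{equation}

Let $T_1$ and $T_2$ be elliptic parts of $k(X_1)$ and $X_2$. By \ref{ell}(2),
\[
 k(X_1)T_1=Y_1\rtimes T_1\qquad\text{and}\qquad P:=X_2T_2=Y_2\rtimes T_2,
\]
where $Y_1$ and $Y_2$ are connected subgroups of $S$. The torus $T_2$ is maximal
compact in $P$. Its conjugates in $P$ are again elliptic parts of $X_2$, with the
same $P$ and $Y_2$. So, by \ref{cpct}(1), we may assume
\[
 T_1\cap P\subset T_2 .
\]

\begin{step}\label{same}
We have $Y_1=\delta(g)Y_2\,\delta(g)^{-1}$ for all $g\in G_1$. In particular
$Y_1=Y_2$, and we denote this group by~$Y$.
\end{step}

Put $h=\delta(g)$. By \eqref{basic}, $k(X_1)\subset hX_2K^{-1}$ and
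$hX_2\subset k(X_1)K$. Therefore
\[
 Y_1\subset(hY_2h^{-1})\cdot hT_2K^{-1}T_1
 \qquad\text{and}\qquad
 hY_2h^{-1}\subset Y_1\cdot T_1KT_2h^{-1}.
\]
Apply Proposition~\ref{diverge} to both inclusions.

\begin{step}\label{tau}
The map $k|_{X_1}$ is a closed embedding, and there is a homomorphism
$\tau\colon G_1\to T_1$ such that $x\mapsto k(x)\tau(x)$ is a homeomorphism from
$X_1$ onto~$Y$.
\end{step}

Since $\tf|_{X_1}$ is proper and $K$ is compact, $k|_{X_1}$ is proper. So the
subgroup $X_1\cap k^{-1}(T_1)$ is compact, hence trivial. Thus $k|_{X_1}$ is a
closed embedding, and both $k(X_1)$ and $Y$ project homeomorphically onto
$YT_1/T_1$, by \ref{cpct}(2).

The torus $T_1$ embeds in the torus $H/S$, and is a direct factor of it. So some
homomorphism $q\colon H\to T_1$ is trivial on $S$ and is the identity on $T_1$. Put
$\tau(g)=q(k(g))^{-1}$. For $x\in X_1$, the element $k(x)\tau(x)$ is then the
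unique point of $Y$ in $k(x)T_1$, which proves the claim.

\begin{step}\label{delta1}
There is a homomorphism $\delta_1\colon G_1\to T_1$ that agrees with $\tau$ on
$X_1$ and satisfies $\delta(g)P=\delta_1(g)P$ for all $g\in G_1$.
\end{step}

Define $u\colon G_1\to H/P$ by $u(g)=\delta(g)P$. By Step~\ref{same}, $Y$ fixes
every point $u(g)$. For $x\in X_1$ we have $k(x)^{-1}\in\tau(x)Y$, so
\eqref{basic} gives
\[
 u(\gamma gx)=k(x)^{-1}u(g)=\tau(x)\,u(g)
 \qquad(\gamma\in\Gamma_1,\ g\in G_1,\ x\in X_1).
\]
Thus $u$ maps a dense double coset $\Gamma_1g_0X_1$ into a single $T_1$-orbit. That
orbit is compact, so it contains all of $u(G_1)$, including $u(e)=P$. We may
therefore regard $u$ as a map into the torus $T_1/(T_1\cap P)$. On $X_1$ it agrees
with the image $\bar\tau$ of $\tau$, so Lemma~\ref{eigen} shows that $u$ is a
homomorphism.

The homomorphism $u\bar\tau^{-1}$ factors through the vector group
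$G_1/X_1[G_1,G_1]$. It therefore lifts to a homomorphism $\eta\colon G_1\to T_1$
that is trivial on $X_1$. Take $\delta_1=\tau\eta$.

\medskip
Put $\theta(g)=k(g)\delta_1(g)$. Steps \ref{tau} and \ref{delta1} say that
\begin{equation}\label{theta}
 \theta|_{X_1}\colon X_1\to Y\text{ is a homeomorphism, and }
 \theta(g)P=\tf(g)P\text{ for all }g\in G_1 .
\end{equation}

\begin{step}\label{delta2}
There is a homomorphism $\delta_2\colon G_1\to T_2$ such that
$\phi(g)=\theta(g)\delta_2(g)$ lies in $G_2$ for all $g$. For $\gamma\in\Gamma_1$,
we have $\delta_1(\gamma)\delta_2(\gamma)=e$ and
$\phi(\gamma g)=k(\gamma)\phi(g)$.
\end{step}

By \eqref{theta}, $\theta(g)\in G_2T_2$. So there is a unique $\delta_2(g)\in T_2$
with $\theta(g)\delta_2(g)\in G_2$, and it is continuous in $g$ by \ref{cpct}(2).
In the abelian group $H/G_2[H,H]$, the map $\delta_2$ becomes the homomorphism
$g\mapsto\delta_1(g)^{-1}k(g)^{-1}$. By \eqref{meets}, $T_2$ injects into this
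group. Hence $\delta_2$ is a homomorphism.

For $\gamma\in\Gamma_1$ we have $\delta(\gamma)=e$, so
$\delta_1(\gamma)\in T_1\cap P\subset T_2$. Therefore
\[
 \delta_1(\gamma)\delta_2(\gamma)=k(\gamma)^{-1}\phi(\gamma)\in T_2\cap G_2=e ,
\]
and $\phi(\gamma g)
=k(\gamma)k(g)\,\delta_1(g)\,\delta_1(\gamma)\delta_2(\gamma)\,\delta_2(g)
=k(\gamma)\phi(g)$.

\begin{step}\label{cosets}
The map $\phi$ sends each coset $gX_1$ homeomorphically onto $\tf(g)X_2$, and it
defines a map $c$ of type\/ \textup{C}.
\end{step}

Since $T_1$ is abelian, for $x\in X_1$ we have
\begin{equation}\label{formula}
 \phi(gx)\,T_2=\theta(gx)\,T_2
 =\theta(g)\cdot\bigl(\delta_1(g)^{-1}\theta(x)\,\delta_1(g)\bigr)\cdot T_2 .
\end{equation}
As $T_1$ normalizes $Y$, the factor in parentheses is a homeomorphism from $X_1$
onto $Y$. So $x\mapsto\phi(gx)T_2$ is a homeomorphism from $X_1$ onto
$\theta(g)P/T_2=\tf(g)P/T_2$. This set is the image of $\tf(g)X_2$ under the
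embedding $G_2\to H/T_2$, and $\phi(gx)\in G_2$. This proves the first assertion.
In particular $\phi(X_1)=X_2$, and (C4) holds.

Conditions (C1) and (C2) come from Steps \ref{tau} and \ref{delta2}. For (C3), note
that $T_2$ normalizes $\theta(X_1)=Y$, and that, for $L=G_1$ or $X_1$,
Lemma~\ref{ell}(1) gives
$[k(L),T_1]\subset k([L,L])\subset k(L\cap\ker\delta_1\cap\ker\delta_2)$.

\begin{step}
We have $f=c\circ a$ for some map $a$ of type\/ \textup{A}.
\end{step}

Both $\tf$ and $\phi$ map $gX_1$ bijectively onto $\tf(g)X_2$. So there is a unique
bijection $\tilde a$ of $G_1$ that preserves each coset $gX_1$ and satisfies
$\phi\circ\tilde a=\tf$. It commutes with left translation by $\Gamma_1$, because
$\phi$ and $\tf$ are equivariant for the same homomorphism.

Write $\tilde a(g)=g\chi(g)$ with $\chi(g)\in X_1$, and let $y(g)$ be the
$Y$-component of $\theta(g)^{-1}\tf(g)\in Y\rtimes T_2$. By \eqref{formula},
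\[
 \chi(g)=(\theta|_{X_1})^{-1}\bigl(\delta_1(g)\,y(g)\,\delta_1(g)^{-1}\bigr),
\]
so $\tilde a$ is continuous. It descends to a continuous bijection $a$ of the
compact manifold $\M1$. Thus $a$ is a homeomorphism, it carries each leaf onto
itself, and $f=c\circ a$.
\end{proof}

\section{The envelope $\GT$ does not always suffice}\label{counter}

We give a map that satisfies all hypotheses of \cite[Thm.~1.4]{BW}, but has no
factorization $b\circ c\circ a$ with $H=\GT$.

\begin{eg}\label{example}
Let $\lambda=e^\mu$ be a nonreal root of $t^3-t-1$. The real root is
$|\lambda|^{-2}>1$. Let $\C^*$ act on $V=\C\times\R$ by
$m(z)(w,s)=(zw,|z|^{-2}s)$. The complex and real embeddings of $\Z[\lambda]$ make
it a lattice $\Lambda\subset V$ with $m(\lambda)\Lambda=\Lambda$. Put
\begin{align*}
 G_1&=V\rtimes\R, &&\text{where $t$ acts by }m(e^{(2\mu+2\pi i)t}),\\
 G_2&=(V\times V)\rtimes\R, &&\text{where $t$ acts by }
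   \bigl(m(e^{2\mu t}),\,m(e^{\mu t})\bigr),
\end{align*}
with lattices $\Gamma_1=\Lambda\rtimes\Z$ and
$\Gamma_2=(\Lambda\times\Lambda)\rtimes\Z$. Let $X_1=G_1$ and
$X_2=(V\times0)\rtimes\R$.

The map $\tf(v,t)=(v,0,t)$ restricts to a homomorphism
$\alpha\colon\Gamma_1\to\Gamma_2$, and is $\alpha$-equivariant. It induces a
homeomorphism $f$ from $\M1$, which is a single leaf, onto a leaf of~$\fol_2$.
\end{eg}

\begin{prop}
In Example~\ref{example}, we have $\cl{\Ad_{G_1}\Gamma_1}=\cl{\Ad G_1}$, and
$\cl{\Ad_{G_2}\Gamma'}$ is connected for every subgroup $\Gamma'$ of $\Gamma_2$.
However, $f$ is not a composition $b\circ c\circ a$ of maps of types\/ \textup{B},
\textup{C} and\/ \textup{A} with $H=\GT$.
\end{prop}

\begin{proof}
The only real subfield of the cubic field $\mathbb Q(\lambda)$ is $\mathbb Q$, and
$\lambda$ is a unit with $|\lambda|\ne1$. So no power $\lambda^n$ with $n\ne0$ is
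real or has modulus one. A proper almost Zariski closed subgroup of $\C^*$ has
identity component $1$, $\R^+$ or $S^1$. Hence $\cl{\langle\lambda^n\rangle}=\C^*$
for $n\ne0$. It follows that
\[
 \cl{\Ad\Gamma_1}=V\rtimes\C^*=\cl{\Ad G_1}
 \qquad\text{and}\qquad
 \cl{\Ad G_2}=(V\times V)\rtimes\C^*,
\]
where $z\in\C^*$ acts on $V\times V$ by $(m(z^2),m(z))$. Each $\cl{\Ad\Gamma'}$
meets $V\times V$ in a subspace and has image $1$ or $\C^*$ in $\C^*$, so it is
connected. We also see that $\GT=(V\times V)\rtimes(\R\times S^1)$, where $(t,z)$
acts on $V\times0$ by $m(e^{2\mu t}z^2)$.

Suppose $f=b\circ c\circ a$, with $k\colon G_1\to\GT$. By (C1) and (C2), $c$
induces $k|_{\Gamma_1}$ on fundamental groups. Since $a$ is a homeomorphism and $b$
is homotopic to the identity, $k(\Gamma_1)$ is conjugate in $\Gamma_2$ to
$\alpha(\Gamma_1)=(\Lambda\times0)\rtimes\Z$.

Now $k$ maps $V=[G_1,G_1]$ linearly into $V\times V$, and it takes the lattice
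$[\Gamma_1,\Gamma_1]$ onto a lattice in $V\times0$. So $k|_V$ is an isomorphism
onto $V\times0$. The induced homomorphism $\R\to\R\times S^1$ takes $\Z$ onto
$\Z\times1$, so it has the form $t\mapsto(\pm t,e^{2\pi int})$ with $n\in\Z$.
Hence $k|_V$ conjugates the one-parameter group $m(e^{(2\mu+2\pi i)t})$ to
$m(e^{\zeta t})$, where $\zeta=\pm2\mu+4\pi in$.

Comparing the nonreal eigenvalues of the generators, we find that $2\mu+2\pi i$ is
$\zeta$ or $\bar\zeta$. Since $|\lambda|\ne1$ and $\lambda^2\notin\R$,
exponentiation excludes both the minus sign and the conjugate. Thus
$2\pi i=4\pi in$, which is impossible.
\end{proof}

The same computation shows that $\alpha$ has no extension $G_1\to\GT$, contrary to
\cite[Thm.~2.15]{BW}. It does not conflict with the superrigidity theorem of
\cite{W95}, which allows passage to a subgroup of finite index: on
$\Lambda\rtimes2\Z$, one can take $n=1/2$.

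\end{document}
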